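\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[The Endpoint Dispersion Estimate for the Cubic Equation]{The Endpoint Dispersion Estimate for the Two-Dimensional Cubic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that solutions of the cubic Schr\"odinger equation in the plane obey the $L^1\to L^\infty$ estimate of the free equation, with a constant depending only on the mass. This holds for all data in $L^1\cap L^2$ in the defocusing case, and below the mass of the ground state in the focusing case. It settles the two-dimensional endpoint left open by Fan, Killip, Visan, and Zhao. The estimate is deduced from a uniform $L^1$ bound for $\E^{-\I t\Delta}u(t)$. We also show that the Fourier transforms of the scattering states lie in the Wiener algebra if and only if the initial datum is integrable.
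\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the cubic Schr\"odinger equation in the plane,
\begin{equation}\label{NLS}
\I\dot u(t)=-\Delta u(t)+\sigma|u(t)|^2u(t),\qquad u(0)=u_0\in L^2(\R^2),
\end{equation}
which is defocusing for $\sigma=1$ and focusing for $\sigma=-1$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and use the unitary Fourier transform $\hat f(\xi)=\frac1{2\pi}\int\E^{-\I x\cdot\xi}f(x)\,dx$, with inverse $f\mapsto\check f$. The Wiener algebra is
\[
\cA=\{f:\ \hat f\in L^1(\R^2)\},\qquad \|f\|_{\cA}=\|\hat f\|_1 .
\]
Call $u_0\in L^2$ \emph{admissible} if $\sigma=1$, or if $\sigma=-1$ and $\|u_0\|_2<\|\varphi\|_2$, where $\varphi$ is the positive radial $H^1$ solution of $\Delta\varphi+\varphi^3=\varphi$. By the work of Dodson \cite{D1,D2}, the solution with an admissible datum is global and has scattering states
\begin{equation}\label{states}
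u_\pm=\lim_{t\to\pm\infty}\E^{-\I t\Delta}u(t)\quad\text{in } L^2 .
\end{equation}
For the rest of the introduction $u_0$ is admissible and $C$ depends only on $\|u_0\|_2$.

Our first result is the estimate
\begin{equation}\label{main}
\|u(t)\|_\infty\le C\,|t|^{-1}\|u_0\|_1,\qquad t\ne0 .
\end{equation}
No smoothness of $u_0$ and no weight is required.

Pointwise in time decay for nonlinear Schr\"odinger equations has long been known for sufficiently regular and localized data, see for example \cite{HT,LS}. For more recent work on reducing the hypotheses we refer to \cite{FZ,FKVZ,Ko,QS}. The result closest to ours is due to Fan, Killip, Visan, and Zhao \cite[Theorem~1.3]{FKVZ}, who proved for \eqref{NLS} that
\begin{equation}\label{FKVZ}
\|u(t)\|_r\le C_r\,|t|^{-(1-2/r)}\|u_0\|_{r'},\qquad 2<r<\infty,\quad \tfrac1r+\tfrac1{r'}=1 .
\end{equation}
They exclude $r=\infty$ and point out that their methods do not appear to reach the rate $|t|^{-1}$ without further assumptions on the data. Indeed, inserting the free estimate into Duhamel's formula produces the divergent integral $\int_0^t(t-s)^{-1}\|u(s)\|_3^3\,ds$. To the best of our knowledge \eqref{main} was open even for data of small mass.

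We follow a strategy used by Egorova, Kopylova, and Teschl \cite{EKT} for linear equations on $\Z$. They remove an extra decay assumption on the potential by showing that the scattering data belong to the Wiener algebra, and by estimating oscillatory integrals in terms of the Wiener norm of the amplitude instead of its derivatives. In our case
\[
u(t,x)=\frac1{2\pi}\int\E^{\I x\cdot\xi-\I t|\xi|^2}F(t,\xi)\,d\xi,
\]
and the Wiener norm of the amplitude $F(t)$ equals $\|\E^{-\I t\Delta}u(t)\|_1$. Our second result, which implies the first, is
\begin{equation}\label{L1}
\sup_{t\in\R}\|\E^{-\I t\Delta}u(t)\|_1\le C\|u_0\|_1,\qquad
\sup_{t\in\R}\|u(t)\|_{\cA}\le C\|u_0\|_{\cA}.
\end{equation}
These bounds hold in fact for every solution, admissible or not, as long as its Strichartz norm is finite (Theorem~\ref{thm:W}). For the scattering data we obtain
\begin{equation}\label{scat}
C^{-1}\|u_0\|_1\le\|\hat u_\pm\|_{\cA}\le C\|u_0\|_1,\qquad
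C^{-1}\|u_0\|_{\cA}\le\|u_\pm\|_{\cA}\le C\|u_0\|_{\cA},
\end{equation}
where the norms are allowed to be infinite.

Several further statements follow quickly. Nonlinear interpolation extends the first bound in \eqref{L1} to $L^p$, $1\le p\le2$, which contains \eqref{FKVZ}. For integrable $u_0$ the limit \eqref{states} is attained at a definite rate,
\begin{equation}\label{rate}
\|u(t)-\E^{\I t\Delta}u_+\|_2\le C\,t^{-1}\|u_0\|_1^2,\qquad
\|u(t)-\E^{\I t\Delta}u_+\|_\infty\le C\,t^{-2}\|u_0\|_1^3
\end{equation}
for $t>0$, and uniformly in $x$ we have
\begin{equation}\label{asym}
u(t,x)=\frac{\E^{\I|x|^2/4t}}{2\I t}\,\hat u_+\Big(\frac x{2t}\Big)+o(t^{-1}),\qquad t\to\infty .
\end{equation}
In particular, no nonzero solution with integrable datum decays faster than in \eqref{main}.

The main work is a bound for the Duhamel integral which is linear in the Wiener norm (Theorem~\ref{thm:tri}). To prove it we estimate the interaction of four free waves, as a function of time, in two ways. The Radon transform inequality of Oberlin and Stein \cite{OS} gives an $L^2_t$ bound which profits from the $L^1$ norms of the amplitudes. The mixed norm form \cite{Can,LV} of Tao's bilinear restriction theorem \cite{T1} gives an $L^p_t$ bound with $p<1$. Together they control the $L^1_t$ norm, with a small gain that allows us to sum over scales.

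Some other ingredients are borrowed as well. The idea of measuring $\E^{-\I t\Delta}u(t)$ in $L^p$ with $p<2$ appears in the local theory of Zhou \cite{Z}. The Whitney decomposition is modeled on \cite{TVV}, and the expansion into step functions comes from the theory of $U^p$ and $V^p$ spaces \cite{HHK,KT}. The geometry of right angles behind the cubic interaction in two dimensions was exploited for periodic problems in \cite{FGH,HK}.

\section{Free Schr\"odinger equation}

We start by collecting what is needed about free waves. Let $\cE_t$ be the unitary operator on $L^2$ given by
\[
\cE_tF(x)=\E^{\I t\Delta}\check F(x)=\frac1{2\pi}\int\E^{\I x\cdot\xi-\I t|\xi|^2}F(\xi)\,d\xi .
\]
Expanding the square in the kernel $(4\pi\I t)^{-1}\E^{\I|x-y|^2/4t}$ of the propagator shows that
\begin{equation}\label{fact}
\E^{\I t\Delta}f(x)=\frac{\E^{\I|x|^2/4t}}{2\I t}\,(\cE_\tau f)\Big(-\frac x{2t}\Big),\qquad \tau=-\frac1{4t}.
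\end{equation}
The following form of the free dispersive estimate plays the role of \cite[Lemma~5.1]{EKT}.

\begin{lemma}\label{lem:free}
If $F\in\cA\cap L^2$ and $t\ne0$, then $\cE_tF$ is continuous and
\[
\|\cE_tF\|_\infty\le\frac{\|F\|_{\cA}}{4\pi|t|}.
\]
Moreover, $\cE_tF(x)=(2\I t)^{-1}\E^{\I|x|^2/4t}\big(F(x/2t)+o(1)\big)$ as $t\to\infty$, uniformly in $x$.
\end{lemma}

\begin{proof}
Apply \eqref{fact} to $f=\check F\in L^1$. The function $\cE_\tau f$ is continuous and bounded by $\|f\|_1/2\pi$. By dominated convergence it tends uniformly to $F(-\,\cdot)$ as $\tau\to0$.
\end{proof}

For an interval $I$ set $\|u\|_{S(I)}=\big(\int_I\|u(t)\|_6^3\,dt\big)^{1/3}$. The Strichartz inequality \cite{Caz} for this norm reads
\begin{equation}\label{Str}
\|\cE_tF\|_{S(\R)}\le C\|F\|_2 .
\end{equation}
Products of waves with separated frequencies satisfy better estimates. The next result is the case $n=r=2$ of the bilinear restriction theorem for the paraboloid in $L^q_tL^r_x(\R^{1+n})$, which holds for $1<q,r\le2$ with $\frac1q+\frac{n+1}{2r}<\frac{n+1}2$. That theorem is due to Tao \cite{T1} for $q=r$. For mixed norms see Lee and Vargas \cite{LV} and Candy \cite[Theorem~1.2]{Can}.

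\begin{theorem}\label{thm:bil}
Let $4/3<q\le2$ and $R>0$. Suppose $F,G\in L^2(\R^2)$ are supported in a common disc of radius $R$ and their supports have distance at least one. Then
\[
\Big(\int_\R\|\cE_tF\,\cE_tG\|_2^q\,dt\Big)^{1/q}\le C_{q,R}\,\|F\|_2\|G\|_2 .
\]
\end{theorem}

The center of the disc is irrelevant, since a common translation of $F$ and $G$ only translates $|\cE_tF\,\cE_tG|$ in $x$.

\section{Profiles and the pseudo-conformal symmetry}

By a solution on an interval $I$ we mean a function $u\in C(I;L^2)$ which has finite $S$ norm on compact subintervals and satisfies the Duhamel form of the equation in \eqref{NLS}. Its \emph{profile} and its \emph{amplitude} are
\[
f(t)=\E^{-\I t\Delta}u(t),\qquad F(t)=\hat f(t).
\]
Thus $u(t)=\cE_tF(t)$, and the equation is equivalent to
\begin{equation}\label{amp}
F(t)-F(s)=-\I\sigma\int_s^t\cN_{t'}(F(t'))\,dt',\qquad
\cN_t(F):=\cE_t^{-1}\big(|\cE_tF|^2\cE_tF\big).
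\end{equation}
The norm $\|F(t)\|_2=\|u(t)\|_2$ is conserved, and
\begin{equation}\label{var}
\int_I\|\dot F(t)\|_2\,dt=\|u\|_{S(I)}^3 .
\end{equation}

We use two facts from the $L^2$ theory. For the first see \cite{Caz,T2}.
\begin{itemize}
\item[(a)] Let $u$ be a solution on a compact interval $I$, let $s\in I$, and let $\phi_n\to u(s)$ in $L^2$. For large $n$ the solution with $u_n(s)=\phi_n$ exists on $I$, and $u_n\to u$ in $C(I;L^2)$ and in $S(I)$. If $\phi_n$ belongs to the Schwartz class $\mathcal S$, then $u_n\in C^1(I;\mathcal S)$.
\item[(b)] Let $M>0$, with $M<\|\varphi\|_2$ if $\sigma=-1$. Solutions $u,\tilde u$ whose data have $L^2$ norm at most $M$ are global, and
\begin{equation}\label{Dod}
\|u\|_{S(\R)}\le C(M),\qquad \sup_t\|u(t)-\tilde u(t)\|_2\le C(M)\|u_0-\tilde u_0\|_2 .
\end{equation}
\end{itemize}
Fact (b) is Dodson's theorem \cite{D1,D2}. It is stated there as a bound in $L^4_{t,x}$, and \eqref{Dod} follows in the usual way by applying Strichartz estimates on subintervals where that norm is small.

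The pseudo-conformal symmetry acts on profiles by the Fourier transform. It will therefore exchange the norms of $L^1$ and $\cA$. This is well known, and we include the short computation.

\begin{lemma}\label{lem:pc}
Let $u$ be a solution with profile $f$ on an interval $I$ not containing $0$, and let $I^*$ be the image of $I$ under $t\mapsto\tau=-1/4t$. Then $v(\tau)=\cE_\tau f(t)$ is a solution on $I^*$ with profile $\check f(t)$. It has the same $L^2$ norm as $u$, and $\|v\|_{S(I^*)}=\|u\|_{S(I)}$.
\end{lemma}

\begin{proof}
By \eqref{fact} we have $|u(t,x)|=|2t|^{-1}|v(\tau,-x/2t)|$, and hence $\|u(t)\|_6^3=(4t^2)^{-1}\|v(\tau)\|_6^3$. Since $d\tau=dt/4t^2$, the $S$ norms agree. Next, $|v|^2v=\cE_\tau\cN_\tau(f)$, so a second application of \eqref{fact} gives
\[
|u|^2u=\frac1{4t^2}\,\E^{\I t\Delta}\cN_\tau(f).
\]
Consequently
\begin{equation}\label{prof}
\I\dot f(t)=\frac\sigma{4t^2}\,\cN_{\tau}(f(t)).
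\end{equation}
In the variable $\tau$ this is \eqref{amp} with amplitude $f$.
\end{proof}

\section{Properties of the four-wave interaction}

For $F_1,F_2,F_3\in L^1\cap L^2$ and $G\in L^\infty$ define
\begin{multline}\label{Lam}
\Lambda_t(F_1,F_2,F_3;G)=\frac1{4\pi^2}\iiint\E^{2\I t(\xi_1-\xi_2)\cdot(\xi_3-\xi_2)}\\
\times F_1(\xi_1)\overline{F_2(\xi_2)}F_3(\xi_3)\overline{G(\xi_1-\xi_2+\xi_3)}\,d\xi_1d\xi_2d\xi_3 .
\end{multline}
This form is symmetric in $F_1$ and $F_3$. The identity
\[
|\xi_1-\xi_2+\xi_3|^2-|\xi_1|^2+|\xi_2|^2-|\xi_3|^2=2(\xi_1-\xi_2)\cdot(\xi_3-\xi_2)
\]
shows that for $G\in L^2\cap L^\infty$
\begin{equation}\label{Lam-x}
\Lambda_t(F_1,F_2,F_3;G)=\int\cE_tF_1\,\overline{\cE_tF_2}\,\cE_tF_3\,\overline{\cE_tG}\,dx .
\end{equation}
In particular, for $F\in L^1\cap L^2$ and $G\in L^\infty$,
\begin{equation}\label{Young}
\|\cN_t(F)\|_1\le\|F\|_1^3,\qquad \int\cN_t(F)\,\overline G\,d\xi=\Lambda_t(F,F,F;G).
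\end{equation}

Let $\ell\in2^{\Z}$. For a triple $\bQ=(Q_1,Q_2,Q_3)$ of dyadic squares $Q_j=\ell(k_j+[0,1)^2)$, $k_j\in\Z^2$, put
\[
d(\bQ)=\max\big(|k_1-k_2|_\infty,\,|k_3-k_2|_\infty\big).
\]
If $\xi_j\in Q_j$, then $\xi_1-\xi_2+\xi_3$ lies in the square
\begin{equation}\label{Q4}
Q_4=\ell\big(k_1-k_2+k_3+(-1,2)^2\big).
\end{equation}
For the rest of this section we assume
\begin{equation}\label{sep}
\ell=1,\qquad 100<d(\bQ)\le201,\qquad \|G\|_\infty\le1,
\end{equation}
and all constants are absolute. Elements of $L^2(Q_j)$ are extended by zero.

The first bound rests on the Radon transform $\mathcal Rh(\omega,s)=\int_{y\cdot\omega=s}h$, where $\omega\in S^1$, $s\in\R$, and the integral is taken with respect to arc length. By \cite{OS},
\begin{equation}\label{Radon}
\|\mathcal Rh\|_{L^3(S^1\times\R)}\le C\|h\|_{3/2}.
\end{equation}

\begin{lemma}\label{lem:L2}
Assume \eqref{sep}. There is a permutation $(\alpha_1,\alpha_2,\alpha_3)$ of $(\frac34,\frac23,\frac23)$, depending only on $\bQ$, such that for all $F_j\in L^2(Q_j)$
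\[
\Big(\int_\R|\Lambda_t(F_1,F_2,F_3;G)|^2dt\Big)^{1/2}\le C\prod_{j=1}^3\|F_j\|_1^{\alpha_j}\|F_j\|_2^{1-\alpha_j}.
\]
\end{lemma}

\begin{proof}
{\it Step i)}
By symmetry we may assume $d(\bQ)=|k_3-k_2|_\infty$. The vectors $a=\xi_1-\xi_2$ and $b=\xi_3-\xi_2$ range over two squares of side $2$, on which
\[
100\le|b|\le300,\qquad |a|\le2|b| .
\]
The gradients of $\kappa=a\cdot b/|b|^2$ with respect to $a$ and $b$ have lengths $1/|b|$ and $|a|/|b|^2$. Hence $\kappa$ varies by less than $1/2$, so that either $\kappa\ge-3/4$ throughout or $\kappa\le-1/4$ throughout. Put $\ve=1$ if the first alternative holds and $\ve=0$ otherwise. Then
\begin{equation}\label{nondeg}
\Big|\frac{a\cdot b}{|b|^2}+\ve\Big|\ge\frac14\quad\text{on } Q_1\times Q_2\times Q_3 .
\end{equation}
Let $(i,j)=(3,2)$ if $\ve=1$ and $(i,j)=(2,3)$ if $\ve=0$.
\smallskip\\
{\it Step ii)}
Let $\mu$ be the image of the measure $|F_1(\xi_1)F_2(\xi_2)F_3(\xi_3)|\,d\xi_1d\xi_2d\xi_3$ under the map $(\xi_1,\xi_2,\xi_3)\mapsto c=a\cdot b$. We claim that $\mu$ has a density $m$ with
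\begin{equation}\label{dens}
\sup_c m(c)\le C\|F_i\|_1\|F_j\|_{3/2}\|F_1\|_{3/2}.
\end{equation}
Use the variables $z=\xi_i$, $y=\xi_1-z$, and $b$. The Jacobian has modulus one, and
\[
\xi_j=z+(-1)^\ve b,\qquad a\cdot b=y\cdot b+\ve|b|^2 .
\]
Write $b=\rho\omega$ with $\rho=|b|$, and set $h_z=|F_1(z+\cdot)|$. For fixed $z$ and $b$ the level sets of $a\cdot b$ are the lines $y\cdot\omega=c/\rho-\ve\rho$. By Fubini's theorem $\mu$ therefore has the density
\[
m(c)=\int|F_i(z)|\int|F_j(z+(-1)^\ve b)|\;\mathcal Rh_z\Big(\omega,\frac c\rho-\ve\rho\Big)\frac{db}\rho\,dz .
\]
Fix $c$. If the integrand is nonzero, then some point of $Q_1\times Q_2\times Q_3$ has this value of $b$ and satisfies $a\cdot b=c$. By \eqref{nondeg} we may thus restrict $\rho$ to
\[
\Sigma_c=\{\rho\in[100,300]:\ |c\rho^{-2}+\ve|\ge1/4\}.
\]
On $\Sigma_c$ the function $s(\rho)=c/\rho-\ve\rho$ satisfies $|s'(\rho)|\ge1/4$ and takes each value at most twice. Polar coordinates and \eqref{Radon} give
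\[
\int_{|b|\in\Sigma_c}\big(\rho^{-1}\mathcal Rh_z(\omega,s(\rho))\big)^3\,db\le C\|\mathcal Rh_z\|_{L^3(S^1\times\R)}^3\le C\|F_1\|_{3/2}^3 .
\]
Now H\"older's inequality in $b$ and integration in $z$ yield \eqref{dens}.
\smallskip\\
{\it Step iii)}
By \eqref{Lam} we have $\Lambda_t=\int\E^{2\I tc}\,d\nu(c)$ for a complex measure $\nu$ with $|\nu|\le\mu$. The total mass of $\mu$ is $\|F_1\|_1\|F_2\|_1\|F_3\|_1$. Plancherel's theorem and \eqref{dens} imply
\[
\int_\R|\Lambda_t|^2dt\le C\int m(c)^2dc\le C\|F_i\|_1^2\prod_{l\ne i}\|F_l\|_1\|F_l\|_{3/2}.
\]
For $l\neq i$ we insert $\|F_l\|_{3/2}\le\|F_l\|_1^{1/3}\|F_l\|_2^{2/3}$. Since $Q_i$ has area one, we also have $\|F_i\|_1\le\|F_i\|_1^{3/4}\|F_i\|_2^{1/4}$. This proves the lemma with $\alpha_i=3/4$.
\end{proof}

Next we pass to the $L^1$ norm in time and allow the amplitudes to be step functions of $t$. Fix
\begin{equation}\label{par}
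\theta=\frac{49}{100},\qquad q=\frac{204}{151},\qquad\text{so that}\qquad \frac43<q<2,\qquad\frac\theta2+\frac{2(1-\theta)}q=1 .
\end{equation}
Let $D$ be an $L^2$ valued step function with values $D^1,\dots,D^N$. For a unit square $Q$ and $0\le\alpha\le1$ put
\[
X_\alpha(D,Q)=\Big(\sum_{k=1}^N\|\one_QD^k\|_1^{2\alpha}\|\one_QD^k\|_2^{2-2\alpha}\Big)^{1/2},\quad
Y(D,Q)=\Big(\sum_{k=1}^N\|\one_QD^k\|_2^q\Big)^{1/q},
\]
and $Z_\alpha(D,Q)=X_\alpha(D,Q)^\theta\,Y(D,Q)^{1-\theta}$.

\begin{lemma}\label{lem:step}
Assume \eqref{sep}, and let $\alpha_j$ be as in Lemma~\ref{lem:L2}. For step functions $D_1,D_2,D_3$ on an interval $I$ set
\[
g(t)=\Lambda_t\big(\one_{Q_1}D_1(t),\one_{Q_2}D_2(t),\one_{Q_3}D_3(t);G\big).
\]
Then
\[
\int_I|g(t)|\,dt\le C\prod_{j=1}^3Z_{\alpha_j}(D_j,Q_j).
\]
\end{lemma}

\begin{proof}
We may assume that $D_j(t)$ is supported in $Q_j$. For every $t$,
\[
|g(t)|^2\le\sum_{k,l,m}|\Lambda_t(D_1^{k},D_2^{l},D_3^{m};G)|^2,
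\]
so Lemma~\ref{lem:L2} gives
\begin{equation}\label{g2}
\|g\|_{L^2(I)}\le C\prod_{j=1}^3X_{\alpha_j}(D_j,Q_j).
\end{equation}

Suppose again that $d(\bQ)=|k_3-k_2|_\infty$. Then each of the pairs $Q_2,Q_3$ and $Q_1,Q_4$ has distance greater than one and lies in a disc of radius $300$. Replacing $G$ by $\one_{Q_4}G$ does not change $g$, and \eqref{Lam-x} yields $|g|\le g_1g_2$ with
\[
g_1(t)=\|\cE_tD_1(t)\,\cE_t(\one_{Q_4}G)\|_2,\qquad g_2(t)=\|\cE_tD_2(t)\,\cE_tD_3(t)\|_2 .
\]
Since $g_2(t)^q\le\sum_{l,m}\|\cE_tD_2^l\,\cE_tD_3^m\|_2^q$, Theorem~\ref{thm:bil} shows that
\[
\|g_2\|_{L^q(I)}\le C\,Y(D_2,Q_2)\,Y(D_3,Q_3).
\]
In the same way $\|g_1\|_{L^q(I)}\le C\,Y(D_1,Q_1)$, because $\|\one_{Q_4}G\|_2\le3$. By \eqref{par} and H\"older's inequality,
\[
\int_I|g|\le\int_I|g|^\theta g_1^{1-\theta}g_2^{1-\theta}\le\|g\|_{L^2(I)}^\theta\|g_1\|_{L^q(I)}^{1-\theta}\|g_2\|_{L^q(I)}^{1-\theta}.
\]
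Together with \eqref{g2} this is the claim.
\end{proof}

\section{The Duhamel integral in the Wiener algebra}

The bound in \eqref{Young} is cubic in $\|F\|_1$ and does not decay in time. After integration in $t$ both defects disappear.

\begin{theorem}\label{thm:tri}
Let $I$ be a compact interval and $F\in C^1(I;L^1\cap L^2)$. Set
\[
A=\sup_{t\in I}\|F(t)\|_1,\quad B=\sup_{t\in I}\|F(t)\|_2+\int_I\|\dot F(t)\|_2\,dt,\quad \eta=\|\cE_tF(t)\|_{S(I)} .
\]
Then, with $\delta=1/49$ and an absolute constant $C$,
\begin{equation}\label{tri}
\Big\|\int_I\cN_t(F(t))\,dt\Big\|_1\le C\,\eta^\delta B^{2-\delta}A .
\end{equation}
\end{theorem}

\begin{proof}
{\it Step i)}
We first decompose according to the size of the triangle $\xi_1,\xi_2,\xi_3$. If $\bQ'$ denotes the triple of dyadic parents of $\bQ$, then $|d(\bQ)-2d(\bQ')|\le1$. Let $\cW_\ell$ be the set of triples of side $\ell$ with
\[
d(\bQ)>100\ge d(\bQ').
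\]
Such triples satisfy $d(\bQ)\le201$, so each square occurs in a bounded number of them. Moreover, $\cW_\ell$ is the dilate of $\cW_1$ by $\ell$.

Take $\xi_1,\xi_2,\xi_3$ not all equal, and let $\bQ_\ell$ be the triple of side $\ell$ containing them. Then $d(\bQ_\ell)\to\infty$ as $\ell\to0$, and $d(\bQ_\ell)\le1$ for large $\ell$. Also $d(\bQ_\ell)\le100$ implies $d(\bQ_{2\ell})\le100$. Hence $\bQ_\ell\in\cW_\ell$ for exactly one $\ell$, and the sets $Q_1\times Q_2\times Q_3$ with $\bQ\in\bigcup_\ell\cW_\ell$ partition $\R^6$ up to a null set. By \eqref{Young} and duality, the left-hand side of \eqref{tri} is at most $\sum_{\ell\in2^\Z}T_\ell$, where
\[
T_\ell=\sup_{\|G\|_\infty\le1}\ \sum_{\bQ\in\cW_\ell}\int_I\big|\Lambda_t\big(\one_{Q_1}F(t),\one_{Q_2}F(t),\one_{Q_3}F(t);G\big)\big|\,dt .
\]
{\it Step ii)}
For small $\ell$ we will use
\begin{equation}\label{small}
T_\ell\le C\,\ell\,\eta B^2 .
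\end{equation}
Put $w_Q=\|\cE_t(\one_QF(t))\|_{S(I)}$ for dyadic squares $Q$ of side $\ell$. By \eqref{Q4} we have $\|\one_{Q_4}G\|_2\le3\ell$. Thus \eqref{Lam-x} and H\"older's inequality give
\[
T_\ell\le3\ell\sum_{\bQ\in\cW_\ell}w_{Q_1}w_{Q_2}w_{Q_3}\le C\ell\sum_Qw_Q^3 .
\]
The functions $\one_Q$ are Fourier multipliers on $L^6$ with uniformly bounded norms, by the M.~Riesz theorem in each variable. Hence $w_Q\le C\eta$. If $t_0$ is the left endpoint of $I$, then $F(t)=F(t_0)+\int_I\one_{s<t}\dot F(s)\,ds$, and \eqref{Str} implies
\[
w_Q\le C\Big(\|\one_QF(t_0)\|_2+\int_I\|\one_Q\dot F(s)\|_2\,ds\Big).
\]
By Minkowski's inequality $\sum_Qw_Q^2\le CB^2$, and \eqref{small} follows.
\smallskip\\
{\it Step iii)}
Now we show that
\begin{equation}\label{unit}
T_1\le CA^\gamma B^{3-\gamma},\qquad \gamma=\theta\Big(\frac34+\frac23+\frac23\Big)=\frac{49}{48}.
\end{equation}
By repeated subdivision choose nested partitions of $I$ into $2^n$ intervals, $n\ge0$, on each of which the integral of $\|\dot F\|_2$ is at most $2^{-n}B$. Let $F_{[n]}$ be the step function which, on each interval of the $n$-th partition, equals the value of $F$ at the left endpoint. Put $D_{[0]}=F_{[0]}$ and $D_{[n]}=F_{[n]}-F_{[n-1]}$. Then $D_{[n]}$ has at most $2^n$ steps,
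\[
\|D_{[n]}(t)\|_1\le2A,\qquad \|D_{[n]}(t)\|_2\le2^{1-n}B,
\]
and $F(t)=\sum_nD_{[n]}(t)$ in $L^2$.

In the following sums $Q$ runs over the unit dyadic squares. For $H\in L^1\cap L^2$, H\"older's inequality gives
\[
\sum_Q\|\one_QH\|_1^{2\alpha}\|\one_QH\|_2^{2-2\alpha}\le\Big(\sum_Q\|\one_QH\|_1^2\Big)^\alpha\|H\|_2^{2-2\alpha}\le\|H\|_1^{2\alpha}\|H\|_2^{2-2\alpha}.
\]
Applying this to the values of $D_{[n]}$ we get
\[
\Big(\sum_QX_\alpha(D_{[n]},Q)^2\Big)^{1/2}\le C\,2^{n/2}A^\alpha(2^{-n}B)^{1-\alpha}.
\]
Since $q\le2$, Minkowski's inequality gives
\[
\Big(\sum_QY(D_{[n]},Q)^2\Big)^{1/2}\le C\,2^{n/q}\,2^{-n}B .
\]
By \eqref{par} we have $\frac\theta2+\frac{1-\theta}q=\frac12+\frac\theta4$. One more application of H\"older's inequality therefore yields
\begin{equation}\label{Zsum}
\Big(\sum_QZ_\alpha(D_{[n]},Q)^2\Big)^{1/2}\le C\,2^{n(\theta(\alpha+\frac14)-\frac12)}A^{\theta\alpha}B^{1-\theta\alpha}.
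\end{equation}
For $\alpha\le3/4$ the power of two is at most $2^{-n/100}$.

For fixed $\bQ$ and $t$ the form $\Lambda_t$ is continuous on $L^2(Q_1)\times L^2(Q_2)\times L^2(Q_3)$. We may thus expand each of the three copies of $F(t)$ in $T_1$ and apply Lemma~\ref{lem:step} to every term. Split $\cW_1$ into three classes according to the permutation $(\alpha_1,\alpha_2,\alpha_3)$. The contribution of one class is at most
\[
C\sum_{n_1,n_2,n_3\ge0}\ \sum_{\bQ\in\cW_1}\prod_{j=1}^3Z_{\alpha_j}(D_{[n_j]},Q_j)
\le C\prod_{j=1}^3\sum_{n\ge0}\Big(\sum_QZ_{\alpha_j}(D_{[n]},Q)^3\Big)^{1/3},
\]
since each square occurs in a bounded number of triples. The last norm is dominated by the left-hand side of \eqref{Zsum}. Summing the geometric series we obtain \eqref{unit}.
\smallskip\\
{\it Step iv)}
Consider $\tilde F(t,\xi)=\ell F(t/\ell^2,\ell\xi)$ on the interval $\ell^2I$. For this function $A$ is replaced by $A/\ell$, while $B$ is unchanged. A change of variables in \eqref{Lam} shows that $T_\ell[F]=\ell\,T_1[\tilde F]$. Hence \eqref{unit} implies
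\begin{equation}\label{large}
T_\ell\le C\,\ell^{1-\gamma}A^\gamma B^{3-\gamma},
\end{equation}
which decays as $\ell\to\infty$ because $\gamma>1$. We may assume $F\ne0$, so that $A,B,\eta>0$. Use \eqref{small} for $\ell\le\ell_*$ and \eqref{large} for $\ell>\ell_*$, where $\ell_*=(A/B)(B/\eta)^{1/\gamma}$. This gives
\[
\sum_\ell T_\ell\le C\ell_*\eta B^2=C\eta^{1-1/\gamma}B^{1+1/\gamma}A,
\]
which is \eqref{tri} since $1-1/\gamma=1/49$.
\end{proof}

\section{Dispersive decay}

We can now propagate both norms along the flow. In the next theorem $\sigma=\pm1$ and the mass is arbitrary.

\begin{theorem}\label{thm:W}
Let $u$ be a solution with profile $f$ on a compact interval $I$, and suppose $\|u(t)\|_2\le M$ and $\|u\|_{S(I)}\le S$. Let $\mathcal X$ be either $L^1$ or $\cA$. If $f(s)\in\mathcal X$ for some $s\in I$, then $f\in C(I;\mathcal X)$, and for all $s,t\in I$
\begin{equation}\label{W}
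\|f(t)-f(s)\|_{\mathcal X}\le K(M,S)\,\|u\|_{S([s,t])}^\delta\,\|f(s)\|_{\mathcal X} .
\end{equation}
Here $[s,t]$ is the interval with endpoints $s$ and $t$, in either order.
\end{theorem}

\begin{proof}
{\it Step i)}
Suppose first that $u\in C^1(I;\mathcal S)$. We claim that for every $J=[s,t]\subset I$
\begin{equation}\label{loc}
\|f(t)-f(s)\|_{\mathcal X}\le C_0\,\|u\|_{S(J)}^\delta\big(M+\|u\|_{S(J)}^3\big)^{2-\delta}\sup_J\|f\|_{\mathcal X}
\end{equation}
with an absolute constant $C_0$. For $\mathcal X=\cA$ this follows from \eqref{amp}, \eqref{var}, and Theorem~\ref{thm:tri}. For $\mathcal X=L^1$ and $0\notin J$ we apply the case just proved to the solution $v$ of Lemma~\ref{lem:pc}, whose profile satisfies $\|\check f\|_{\cA}=\|f\|_1$. Since $f\in C(I;L^1)$, the bound persists if $0$ is an endpoint of $J$. If $0$ is an interior point, we split $J$ there and double the constant.
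\smallskip\\
{\it Step ii)}
Choose $\eta_0\in(0,1]$ with $C_0\eta_0^\delta(M+1)^{2-\delta}\le1/2$. Divide $I$ into $n\le1+S^3/\eta_0^3$ consecutive closed intervals $I_k$ with $\|u\|_{S(I_k)}\le\eta_0$. For $s,t\in I_k$, \eqref{loc} gives
\[
\|f(t)\|_{\mathcal X}\le\|f(s)\|_{\mathcal X}+\tfrac12\sup_{I_k}\|f\|_{\mathcal X} .
\]
The supremum is finite, so it is at most $2\|f(s)\|_{\mathcal X}$ for every $s\in I_k$. Moving from one interval to the next we find $\sup_I\|f\|_{\mathcal X}\le2^n\|f(s)\|_{\mathcal X}$ for every $s\in I$. Inserting this into \eqref{loc} proves \eqref{W} for Schwartz solutions.
\smallskip\\
{\it Step iii)}
In the general case choose Schwartz functions $\psi_n\to f(s)$ in $\mathcal X\cap L^2$, and let $u_n$ be the solution with $u_n(s)=\E^{\I s\Delta}\psi_n$. By fact (a), Step ii) applies to $u_n$ for large $n$, with $M+1$ and $S+1$ in place of $M$ and $S$. Moreover, $u_n\to u$ in $S(I)$ and the profiles converge in $L^2$ at every time. By Fatou's lemma the norm of $\mathcal X$ is lower semicontinuous with respect to convergence in $L^2$. This gives \eqref{W} for the given $s$ and all $t$. In particular $f(t)\in\mathcal X$ for all $t$, so \eqref{W} holds for all $s$, and continuity follows.
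\end{proof}

\begin{theorem}\label{thm:main}
Let $u_0$ be admissible. Then \eqref{L1} and \eqref{main} hold. In particular, if $u_0\in L^1$, then $u(t)$ is a continuous function for $t\ne0$ and
\[
\|u(t)\|_\infty\le C(\|u_0\|_2)\,|t|^{-1}\|u_0\|_1 .
\]
\end{theorem}

\begin{proof}
By \eqref{Dod}, Theorem~\ref{thm:W} applies on $[0,t]$ with $M$ and $S$ depending only on $\|u_0\|_2$. Since $f(0)=u_0$ and $\|u(t)\|_{\cA}=\|f(t)\|_{\cA}$, we obtain \eqref{L1}. The amplitude thus satisfies $\|F(t)\|_{\cA}=\|f(t)\|_1\le C\|u_0\|_1$, and it remains to apply Lemma~\ref{lem:free} to $u(t)=\cE_tF(t)$.
\end{proof}

\begin{remark}
The standing wave $\E^{\I t}\varphi$ shows that the mass restriction for $\sigma=-1$ cannot be relaxed. For larger mass, Theorem~\ref{thm:W} and Lemma~\ref{lem:free} still give \eqref{main} on every interval containing $0$ on which the $S$ norm of $u$ is finite. The constant then depends on this norm as well.
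\end{remark}

The intermediate exponents follow by Tartar's nonlinear interpolation argument \cite{Tar}.

\begin{corollary}
Let $1\le p\le2$ and let $u_0\in L^p\cap L^2$ be admissible. Then
\[
\sup_{t\in\R}\|\E^{-\I t\Delta}u(t)\|_p\le C(p,\|u_0\|_2)\,\|u_0\|_p .
\]
\end{corollary}

\begin{proof}
Only $1<p<2$ remains. Fix $t$ and write $\Phi(u_0)=\E^{-\I t\Delta}u(t)$. Let $u_0=g+h$ with $g\in L^1$ and $h\in L^2$. Replacing $g$ by $u_0\min(1,|g|/|u_0|)$, understood as zero where $u_0=0$, increases neither $|g|$ nor $|h|$. So we may assume $|g|\le|u_0|$. Then $g$ is admissible, and \eqref{L1} and \eqref{Dod} give
\[
\|\Phi(g)\|_1\le C\|g\|_1,\qquad \|\Phi(u_0)-\Phi(g)\|_2\le C\|h\|_2 .
\]
Hence the $K$-functional of $\Phi(u_0)$ for the couple $(L^1,L^2)$ is at most $C$ times that of $u_0$. The claim follows since $L^p=(L^1,L^2)_{2-2/p,\,p}$ with equivalent norms.
\end{proof}

\section{Scattering data}

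By Lemma~\ref{lem:pc}, infinite time for $u$ is a finite time for $v$. This allows us to extend Theorem~\ref{thm:W} to the scattering states.

\begin{theorem}
Let $u_0$ be admissible. Then \eqref{scat} holds. If $u_0\in L^1$, then
\begin{equation}\label{L1rate}
\|\E^{-\I t\Delta}u(t)-u_+\|_1\le C(\|u_0\|_2)\,t^{-1}\|u_0\|_1^3,\qquad t>0,
\end{equation}
and \eqref{rate} and \eqref{asym} hold as well.
\end{theorem}

\begin{proof}
{\it Step i)}
We consider $u_+$, the argument for $u_-$ being the same. Since $\|\hat u_+\|_{\cA}=\|u_+\|_1$, we have to compare $\|u_0\|_{\mathcal X}$ and $\|u_+\|_{\mathcal X}$ for $\mathcal X=L^1$ and $\mathcal X=\cA$. The bound $\|u_+\|_{\mathcal X}\le C\|u_0\|_{\mathcal X}$ follows from \eqref{states}, \eqref{L1}, and Fatou's lemma.

Conversely, let $u_+\in\mathcal X$. Apply Lemma~\ref{lem:pc} with $I=[1,\infty)$, so that $I^*=[-\frac14,0)$. The solution $v$ has finite $S(I^*)$ norm by \eqref{Dod}, and its profile $\check f(t)$ tends to $\check u_+$ in $L^2$ as $\tau\to0$. Hence $v$ extends to a solution on $[-\frac14,0]$. The Fourier transform exchanges $L^1$ and $\cA$ isometrically, so Theorem~\ref{thm:W} for $v$ gives $\|f(1)\|_{\mathcal X}\le C\|u_+\|_{\mathcal X}$. The same theorem for $u$ on $[0,1]$ gives $\|u_0\|_{\mathcal X}\le C\|f(1)\|_{\mathcal X}$.
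\smallskip\\
{\it Step ii)}
Let $u_0\in L^1$. By \eqref{prof}, \eqref{Young}, and \eqref{L1},
\[
\|f(t)-u_+\|_1\le\int_t^\infty\frac{\|f(s)\|_1^3}{4s^2}\,ds\le Ct^{-1}\|u_0\|_1^3,
\]
which is \eqref{L1rate}. Lemma~\ref{lem:free} turns this into the second bound in \eqref{rate}. The first one follows from \eqref{main} and
\[
\|f(t)-u_+\|_2\le\int_t^\infty\|u(s)\|_\infty^2\|u(s)\|_2\,ds .
\]
Finally, $\hat u_+\in\cA$ by Step i). Thus \eqref{asym} follows from \eqref{rate} and the last statement of Lemma~\ref{lem:free}, applied to $\E^{\I t\Delta}u_+=\cE_t\hat u_+$.
\end{proof}

\begin{remark}
By \eqref{asym} we have $t\|u(t)\|_\infty\to\frac12\|\hat u_+\|_\infty$. This limit is positive unless $u_0=0$, because $\|u_+\|_2=\|u_0\|_2$. So the rate in \eqref{main} is attained by every nonzero admissible datum in $L^1$.
\end{remark}

\end{document}
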